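\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{cited}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Bor}{\mathbf{B}}

\title{Patterns of Small Rank and the Lookup Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rationally smooth points of a Schubert variety are determined from patterns of its principal order ideal in the Bruhat order. The lookup conjecture of Boe and Graham is proved for every finite Weyl group: $X_w$ is rationally smooth at $x$ if and only if $x$ and its upper neighbors all have degree $\ell(w)$ in the Bruhat graph of the elements below $w$. The proof reduces the question to patterns of rank at most three, which are analyzed by hand using the subword property. An equivalent criterion is also given, which involves only the degree of $x$ and the patterns of rank two.
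\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be an element of a finite Weyl group, and let $B(w)$ be its principal order ideal in the Bruhat order. Join two elements of $B(w)$ by an edge when they differ by a reflection. Every vertex of this graph has degree at least $\ell(w)$. Carrell and Peterson showed in \cite{carrell} that the Schubert variety $X_w$ is rationally smooth at $x$ exactly when equality holds at every element of the interval $[x,w]$. That interval can be exponentially large in the rank of the group. In 2003, Boe and Graham proposed in \cite{boegraham} that it is enough to look up one step from $x$.

\begin{conj}[Lookup conjecture]
For $x \le w$, the variety $X_w$ is rationally smooth at $x$ if and only if the degree is $\ell(w)$ at $x$ and at each neighbor $y$ of $x$ with $x < y \le w$.
\end{conj}

In type $A$, the degree of $x$ alone decides the matter, by work of Deodhar (see \cite{deodhar}). This fails already in type $B_3$. Boe and Graham established special cases of their conjecture in \cite{boegraham}. Its analogue for the affine group $\widetilde{A}_2$ was proved for spiral Schubert varieties by Graham and Li in \cite{grahamli}, and for all Schubert varieties of that type by Boe and Graham in \cite{boegraham2}. In the simply laced finite types, rational smoothness coincides with smoothness, and further criteria are due to Peterson and to Carrell and Kuttler (see \cite{carrellkuttler}). To the author's knowledge, the conjecture has remained open for general finite Weyl groups. It is proved here for all of them.

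The approach resembles a principle in Tenner's study \cite{tenner} of principal order ideals. She used the subword property to show that $B(w)$ is boolean exactly when the permutation $w$ avoids $321$ and $3412$. Thus a property of the whole ideal is decided inside groups of ranks two and three. The same is shown below for regularity of the graph above $x$. The patterns needed for this are patterns of the ideal $B(w)$, rather than of the single element $w$. They are defined using the pattern map of Billey and Braden from \cite{billeybraden}. Subgroups of rank two were used earlier to detect singularities by Dyer in \cite{dyerranktwo}.

Sections~\ref{defs section} and~\ref{bruhat section} fix notation, state the known results that are used, and record how degrees behave under descents. Section~\ref{pattern section} introduces the patterns of $B(w)$. Such a pattern is an order ideal in a smaller Weyl group, but it need not be principal, and this is the main difficulty. Proposition~\ref{pure prop} shows that minimality of the degree at $x$ is inherited by each of its maximal elements above $x$.

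Section~\ref{rank three section} concerns groups of rank at most three. Proposition~\ref{small lookup} verifies the conjecture for these groups. Proposition~\ref{small unique} shows that, under the hypothesis of the conjecture, $w$ can be recovered from the part of $B(w)$ within two steps of $x$.

These results are combined in Section~\ref{main section}, where Theorem~\ref{main thm} proves the conjecture and restates it in terms of patterns of rank two. Consequently, rational smoothness at a point can be tested with polynomially many comparisons in the Bruhat order.

\section{Definitions and background}\label{defs section}

Let $G$ be a connected complex semisimple group, with a Borel subgroup $\Bor$ and a maximal torus $T \subset \Bor$. Let $\Phi \supset \Phi^+$ be the roots and the positive roots. Let $W$ be the Weyl group, with identity $e$, length function $\ell$, and longest element $w_0$. The reflection in a root $\alpha$ is denoted $t_\alpha$, and $R$ is the set of all reflections. A simple reflection $s$ is a \emph{right descent} of $w$ if $\ell(ws) < \ell(w)$, and a \emph{right ascent} otherwise. Left descents and ascents are defined similarly. General facts about Coxeter groups can be found in \cite{bjornerbrenti}.

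\begin{defn}
Let $F$ be a subspace spanned by roots. The group $P$ generated by $\{t_\alpha : \alpha \in \Phi \cap F\}$ is a \emph{parabolic subgroup} of \emph{rank} $\dim F$.
\end{defn}

Such a subgroup need not be generated by simple reflections of $W$. It is the Weyl group of $\Phi_P := \Phi \cap F$, and its reflections are the $t_\alpha$ with $\alpha \in \Phi_P$. The positive system $\Phi_P^+ := \Phi^+ \cap F$ gives $P$ its own Bruhat order and its own length function $\ell_P$.

\begin{prop}\label{partition prop}
Let $P_0$ be a parabolic subgroup of rank $r$, and let $A, A' \subseteq R$. Suppose that $|A \cap P| = |A' \cap P|$ for $P = P_0$ and for every parabolic subgroup $P \supset P_0$ of rank $r+1$. Then $|A| = |A'|$.
\end{prop}

\begin{proof}
Each reflection outside $P_0$ lies in exactly one parabolic subgroup of rank $r+1$ containing $P_0$.
\end{proof}

The Weyl groups of types $B_3$ and $C_3$ are the same Coxeter group, denoted $\mathfrak{S}_3^B$. It consists of the bijections $v$ of $\{\pm 1, \pm 2, \pm 3\}$ satisfying $v(-i) = -v(i)$. The \emph{entries} of $v$ are $v(1)$, $v(2)$, and $v(3)$, and $\ul{i}$ stands for $-i$. The simple reflections are
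\begin{equation*}
a = \ul{1}23, \qquad b = 213, \qquad c = 132,
\end{equation*}
with $abab = baba$, $bcb = cbc$, and $ac = ca$. The longest element is central, it has length $9$, and $w_0v = -v$. There are nine reflections, and for distinct $i,j \in \{\pm 1, \pm 2, \pm 3\}$ exactly one of them sends $i$ to $j$.

\section{Bruhat order and defects}\label{bruhat section}

Write $x \to y$ if $y = tx$ for some $t \in R$ and $\ell(y) > \ell(x)$. For $\alpha \in \Phi^+$,
\begin{equation}\label{arrow eq}
x \to t_\alpha x \quad \text{if and only if} \quad x^{-1}\alpha \in \Phi^+.
\end{equation}
The \emph{Bruhat order} is generated by these arrows, and $B(w) := \{x \in W : x \le w\}$.

\begin{cited}[Subword property]
Fix a reduced decomposition of $w$. Then $x \le w$ if and only if one of its subwords is a reduced decomposition of $x$.
\end{cited}

It follows that, for a simple reflection $s$,
\begin{equation}\label{grow eq}
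B(ws) = B(w) \cup B(w)s \quad \text{whenever } ws > w.
\end{equation}
In particular, $B(w)s = B(w)$ if $s$ is a right descent of $w$.

The following facts will also be used. The first two appear in \cite[Chapter~2]{bjornerbrenti}, the third is due to Brenti, Caselli, and Marietti (see \cite[Theorem~3.2]{bcm}), and the fourth follows from \cite[Theorem~8.1.8]{bjornerbrenti}.
\begin{itemize}
\item[(F1)] The Bruhat order is graded by length. It is preserved by $x \mapsto x^{-1}$ and reversed by $x \mapsto w_0x$.
\item[(F2)] An interval of length two has exactly four elements.
\item[(F3)] Two distinct elements cover at most two common elements.
\item[(F4)] In $\mathfrak{S}_3^B$, for $p \in \{1,2,3\}$ and any integer $j$, the number of $i \in [p,3]$ with $v(i) \le j$ is a weakly increasing function of $v$.
\end{itemize}

\begin{defn}
For $x \le w$, let $E_w(x) := \{t \in R : tx \le w\}$. The \emph{degree} of $x$ is $|E_w(x)|$, and the \emph{defect} of $x$ is
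\begin{equation*}
\delta_w(x) := |E_w(x)| - \ell(w).
\end{equation*}
\end{defn}

Exactly $\ell(x)$ reflections shorten $x$, so
\begin{equation}\label{defect eq}
\delta_w(x) = \#\{y \le w : x \to y\} - \big(\ell(w) - \ell(x)\big).
\end{equation}
An arrow changes length by an odd amount. Thus (F2) implies that $\delta_w(x) = 0$ whenever $\ell(w) - \ell(x) \le 2$.

\begin{cited}[Deodhar's inequality; see \cite{carrell} and \cite{dyer}]
If $x \le w$, then $\delta_w(x) \ge 0$.
\end{cited}

The Schubert variety $X_w$ is the closure of $\Bor w\Bor/\Bor$ in $G/\Bor$. It is irreducible of dimension $\ell(w)$, and its $T$-fixed points are the $x\Bor$ with $x \le w$. It is \emph{rationally smooth at $x$} if some neighborhood of $x\Bor$ is a rational homology manifold.

\begin{cited}[Carrell--Peterson criterion; see \cite{carrell}]
The variety $X_w$ is rationally smooth at $x \le w$ if and only if $\delta_w(z) = 0$ for all $z \in [x,w]$. For $x = e$, this holds if and only if $B(w)$ is rank symmetric.
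\end{cited}

\begin{defn}
For $x \le w$, let $U_w(x) := \{x\} \cup \{y \le w : x \to y\}$. The pair $(x,w)$ is \emph{clear} if $\delta_w(y) = 0$ for all $y \in U_w(x)$. It is \emph{regular} if $\delta_w(z) = 0$ for all $z \in [x,w]$.
\end{defn}

In these terms, the lookup conjecture states that every clear pair is regular.

\begin{defn}
Elements $w, w' \ge x$ \emph{agree at $x$} if $U_w(x) = U_{w'}(x)$ and $E_w(y) = E_{w'}(y)$ for every $y$ in this set.
\end{defn}

Because $Ry = yR$, all of these notions are preserved by inverting the elements involved. The next proposition therefore holds for left descents as well.

\begin{prop}\label{descent prop}
Let $(x,w)$ be clear, and let $s$ be a right descent of $w$ and a right ascent of $x$.
\begin{enumerate}
\item The pair $(xs,w)$ is clear. If it is regular, then so is $(x,w)$.
\item Suppose that $(x,w')$ is also clear, and that $w$ and $w'$ agree at $x$. Then $s$ is a right descent of $w'$, and $w$ and $w'$ agree at $xs$.
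\end{enumerate}
\end{prop}

\begin{proof}
Since $B(w)s = B(w)$, it follows that $xs \le w$ and that $E_w(zs) = E_w(z)$ for all $z \le w$. Suppose that $xs \to t_\alpha xs$, with $\alpha \in \Phi^+$. Then $t_\alpha \neq xsx^{-1}$, so the roots $x^{-1}\alpha$ and $sx^{-1}\alpha$ have the same sign. Hence $x \to t_\alpha x$ by equation~\eqref{arrow eq}. This shows that
\begin{equation}\label{shift eq}
U_w(xs) \subseteq U_w(x)s,
\end{equation}
and so $(xs,w)$ is clear. For $z \in [x,w]$, the longer of $z$ and $zs$ lies in $[xs,w]$ and has the same defect as $z$. This proves the first statement.

For the second, note that $xs \in U_w(x)$. Therefore
\begin{equation*}
E_{w'}(xs) = E_w(xs) = E_w(x) = E_{w'}(x).
\end{equation*}
If $w's > w'$, then equation~\eqref{grow eq} gives
\begin{equation*}
E_{w's}(x) = E_{w'}(x) \cup E_{w'}(xs) = E_{w'}(x).
\end{equation*}
This set has $\ell(w') < \ell(w's)$ elements, contradicting Deodhar's inequality. Thus $s$ is a right descent of $w'$. Now $E_w(ys) = E_w(y) = E_{w'}(y) = E_{w'}(ys)$ for all $y \in U_w(x)$. The case $y = x$ gives $U_w(xs) = U_{w'}(xs)$, and equation~\eqref{shift eq} completes the proof.
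\end{proof}

\section{Patterns of a principal order ideal}\label{pattern section}

Fix a parabolic subgroup $P$ and an element $x \in W$. The coset $Px$ has a unique element $x_0$ satisfying $x_0^{-1}\Phi_P^+ \subseteq \Phi^+$. Write $x = \overline{x}x_0$, with $\overline{x} \in P$. The map $x \mapsto \overline{x}$ is the pattern map of \cite{billeybraden}. In the symmetric group, it records the relative order in which chosen values appear in $x$. By equation~\eqref{arrow eq}, for $p \in P$ and $t \in R \cap P$,
\begin{equation}\label{pattern arrow eq}
p \to tp \text{ in } P \quad \text{if and only if} \quad px_0 \to tpx_0 \text{ in } W.
\end{equation}

\begin{defn}\label{pattern def}
For $x \le w$, the \emph{$P$-pattern of $B(w)$ at $x$} is
\begin{equation*}
I := \{p \in P : px_0 \le w\}.
\end{equation*}
Its \emph{rank} is the rank of $P$. A \emph{top} of this pattern is a maximal element $m$ of $I$ satisfying $m \ge \overline{x}$, in the Bruhat order of $P$.
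\end{defn}

By equation~\eqref{pattern arrow eq}, the set $I$ is an order ideal of $P$. It contains $\overline{x}$, so it has at least one top. For $m \in P$, the symbols $E_m$, $U_m$, and $\delta_m$ will always refer to the group $P$.

\begin{example}
Let $w = 3412 \in \mathfrak{S}_4$ and $x = e$, and let $P$ be the group of permutations of $\{1,2,4\}$. The pattern consists of the identity and the transpositions $(1\,2)$ and $(2\,4)$. It has two tops.
\end{example}

\begin{prop}\label{one top prop}
Suppose that the $P$-pattern $I$ of $B(w)$ at $x$ has a unique top $m$. If $p \in I$ and $p \ge \overline{x}$, then $p \le m$ and $E_w(px_0) \cap P = E_m(p)$.
\end{prop}

\begin{proof}
Every element of $I$ above $\overline{x}$ is below a top, and hence below $m$. The set $E_w(px_0) \cap P$ consists of the $t \in R \cap P$ with $tp \in I$, so it contains $E_m(p)$. Conversely, if $tp \in I$, then either $tp < p \le m$, or $tp > p \ge \overline{x}$. In both cases $tp \le m$.
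\end{proof}

Patterns have the following geometric meaning. Let $S \subseteq T$ be the identity component of the common kernel of the roots in $\Phi_P$. Its centralizer $L$ in $G$ is a connected reductive group, with Borel subgroup $\Bor \cap L$ and Weyl group $P$.

\begin{cited}[Fixed points of a subtorus; see {\cite[Section~4]{billeybraden}}]
The map $g(\Bor \cap L) \mapsto gx_0\Bor$ is an $L$-equivariant isomorphism from the flag variety of $L$ onto the connected component of $(G/\Bor)^S$ containing $x\Bor$.
\end{cited}

The intersection of $X_w$ with this component is closed and stable under $\Bor \cap L$. It is therefore the union of the Schubert varieties of $L$ indexed by $I$. Consequently, the irreducible components of $X_w^S$ through $x\Bor$ correspond to the tops $m$ of the pattern, and they have dimensions $\ell_P(m)$.

The finite projection in the next proof is a standard device for attractive fixed points (see \cite{brion} and \cite{carrell}).

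\begin{prop}\label{pure prop}
Suppose that $\delta_w(x) = 0$, and let $P$ be any parabolic subgroup. Every top $m$ of the $P$-pattern of $B(w)$ at $x$ satisfies
\begin{equation*}
\ell_P(m) = |E_w(x) \cap P|.
\end{equation*}
\end{prop}

\begin{proof}
The translate by $x$ of the opposite big cell is an open neighborhood of $x\Bor$ in $G/\Bor$. It is $T$-equivariantly isomorphic to the module with one coordinate line of weight $\alpha$ for each $\alpha \in -x\Phi^+$, where $x\Bor$ is the origin. Let $f_\alpha$ be the coordinates, and let $\Omega$ be the intersection of $X_w$ with this neighborhood. The closure in $G/\Bor$ of the $\alpha$-axis is the $T$-stable curve joining $x\Bor$ to $t_\alpha x\Bor$. It lies in $X_w$ exactly when $t_\alpha \in E_w(x)$ (see \cite{carrell}). Let $\mathcal{E}$ be the set of these weights $\alpha$. By hypothesis, $|\mathcal{E}| = \ell(w) = \dim \Omega$.

Consider the equivariant projection
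\begin{equation*}
\pi = (f_\alpha)_{\alpha \in \mathcal{E}} : \Omega \longrightarrow \mathbb{C}^{\mathcal{E}}.
\end{equation*}
Suppose that $\pi(\xi) = 0$ for some nonzero $\xi \in \Omega$. The weights of the nonzero coordinates of $\xi$ lie in an open half-space, and no two are proportional. Choose one, $\alpha$, that spans an extreme ray of the cone they generate. Some cocharacter of $T$ is zero on $\alpha$ and positive on the others. The limit of $\xi$ under this cocharacter is a nonzero point of $\Omega$ on the $\alpha$-axis. Hence that axis lies in $\Omega$, so $\alpha \in \mathcal{E}$, contradicting $\pi(\xi) = 0$. Thus $\pi^{-1}(0) = \{0\}$. The coordinate ring of $\Omega$ has a positive grading in which the $f_\alpha$ are homogeneous, so $\pi$ is finite by the graded Nakayama lemma.

Now let
\begin{equation*}
Z := \{\xi \in \Omega : f_\alpha(\xi) = 0 \text{ for all } \alpha \in \mathcal{E} \setminus \Phi_P\}.
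\end{equation*}
A root is trivial on $S$ if and only if it lies in $\Phi_P$. Therefore $\Omega^S \subseteq Z$, and $S$ fixes $\pi(Z)$ pointwise. The $S$-orbit of a point of $Z$ is connected and lies in a finite fiber of $\pi$, so it is a single point. Hence $Z = \Omega^S$.

The variety $\Omega$ is irreducible of dimension $|\mathcal{E}|$, and $Z$ is cut out by $|\mathcal{E} \setminus \Phi_P|$ equations. So each irreducible component of $Z$ has dimension at least $|\mathcal{E} \cap \Phi_P|$. It has dimension at most $|\mathcal{E} \cap \Phi_P|$ because $\pi$ is finite. Since $\Omega^S$ is an open neighborhood of $x\Bor$ in $X_w^S$, each component of $X_w^S$ through $x\Bor$ has dimension $|\mathcal{E} \cap \Phi_P| = |E_w(x) \cap P|$.
\end{proof}

\begin{cor}\label{inherit cor}
Suppose that $(x,w)$ is clear, and let $P$ be any parabolic subgroup. Then $(\overline{x},m)$ is clear in $P$ for every top $m$ of the $P$-pattern of $B(w)$ at $x$. Moreover, any two tops agree at $\overline{x}$.
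\end{cor}

\begin{proof}
Let $m$ be a top, and let $p \in U_m(\overline{x})$. By equation~\eqref{pattern arrow eq}, $px_0 \in U_w(x)$, so $\delta_w(px_0) = 0$. The $P$-pattern at $px_0$ is the same ideal as the one at $x$, and $m \ge p$ is one of its tops. Thus $|E_w(px_0) \cap P| = \ell_P(m)$ by Proposition~\ref{pure prop}. This set contains $E_m(p)$, which has at least $\ell_P(m)$ elements by Deodhar's inequality in $P$. Therefore
\begin{equation*}
E_m(p) = E_w(px_0) \cap P \quad \text{and} \quad \delta_m(p) = 0.
\end{equation*}
In particular, $(\overline{x},m)$ is clear. The set $E_w(px_0) \cap P$ does not depend on $m$. Taking $p = \overline{x}$ shows that $U_m(\overline{x})$ is the same for all tops, and the other values of $p$ then show that the tops agree at $\overline{x}$.
\end{proof}

\section{Weyl groups of rank at most three}\label{rank three section}

A Weyl group of rank at most three is $\mathfrak{S}_4$, $\mathfrak{S}_3^B$, or a product of groups of rank at most two.

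In a group of rank at most two, any two elements whose lengths have opposite parities differ by a reflection. For $w \neq e$, the ideal $B(w)$ has $\ell(w)$ elements of each parity. Hence all defects are zero in such a group. Defects are additive over direct products, so they also vanish in a product of such groups.

In $\mathfrak{S}_3^B$, it is convenient to describe $w$ by the element $u = w_0w$. On each side, the descents of $u$ are the ascents of $w$. Table~\ref{descent table} lists all elements of lengths two and three.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{|l|ccccc|ccccccc|}
\hline
\rule[-2mm]{0mm}{6mm}$u$ & $ab$ & $ba$ & $bc$ & $cb$ & $ac$ & $aba$ & $bab$ & $bcb$ & $abc$ & $cba$ & $acb$ & $bac$\\
\hline
\rule{0mm}{4mm}Left & $a$ & $b$ & $b$ & $c$ & $a,c$ & $a$ & $b$ & $b,c$ & $a$ & $c$ & $a,c$ & $b$\\
Right & $b$ & $a$ & $c$ & $b$ & $a,c$ & $a$ & $b$ & $b,c$ & $c$ & $a$ & $b$ & $a,c$\\
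\hline
\end{tabular}
\smallskip
\caption{The descents of the elements of lengths two and three in $\mathfrak{S}_3^B$.}\label{descent table}
\end{table}

\begin{prop}\label{small lookup}
In a Weyl group of rank at most three, every clear pair is regular.
\end{prop}

\begin{proof}
Only $\mathfrak{S}_4$ and $\mathfrak{S}_3^B$ need to be considered. Suppose that $(x,w)$ is clear but not regular, with $x$ as long as possible for this $w$. By Proposition~\ref{descent prop}, every descent of $w$ is a descent of $x$ on the same side. In particular, $\ell(x) \ge 1$.

Choose $z \in [x,w]$ with $\delta_w(z) > 0$. This $z$ neither equals nor covers $x$, and $\ell(w) - \ell(z) \ge 3$. Therefore
\begin{equation*}
\ell(w) \ge \ell(x) + 5 \ge 6.
\end{equation*}
All defects vanish when $w = w_0$, which disposes of $\mathfrak{S}_4$. In $\mathfrak{S}_3^B$, the element $u = w_0w$ has length $1$, $2$, or $3$. If $\ell(u) = 3$, then $\ell(x) = 1$, so $u$ has two descents on each side. Table~\ref{descent table} then forces $u = bcb$. After inverting $x$ and $w$ if necessary,
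\begin{equation*}
u \in \{a,\ b,\ c,\ ab,\ bc,\ ac,\ bcb\}.
\end{equation*}

Let $K_u := \{v : v \not\ge u\}$. The subword property gives
\begin{gather*}
K_a = \langle b,c \rangle, \qquad K_b = \langle a,c \rangle, \qquad K_c = \langle a,b \rangle,\\
K_{ab} = K_aK_b, \qquad K_{bc} = K_bK_c, \qquad K_{ac} = K_a \cup K_c, \qquad K_{bcb} = K_{bc} \cup K_{bc}^{-1}.
\end{gather*}
The last equality holds because a word has $bcb$ or $cbc$ as a subword exactly when it has both $bc$ and $cb$ as subwords. Now $-v \le w$ if and only if $v \notin K_u$, and in that case
\begin{equation*}
\delta_w(-v) = \ell(u) - \#\{t \in R : tv \in K_u\}.
\end{equation*}
Let $\Sigma$ be the set of $v \notin K_u$ for which this number is positive. It is computed below, where $v \notin K_u$ throughout.
\begin{itemize}
\item For $u = a$, the set $K_u$ consists of the elements with no negative entry. One reflection carries $v$ into $K_u$ if $v$ has one or two negative entries, and none does if it has three.
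\item For $u = b$, the set $K_u$ is defined by $\{v(2),v(3)\} = \{2,3\}$. The other images of $\{2,3\}$ under reflections are $\{\ul{2},\ul{3}\}$ and the six pairs $\{v(2),v(3)\}$ that contain exactly one of $2$ and $3$.
\item For $u = c$, the set $K_u$ is defined by $v(3) = 3$. Exactly one reflection carries $v$ into $K_u$.
\item For $u = ab$, the set $K_u$ is defined by $v(2),v(3) > 0$. Let $\{i,j,k\} = \{1,2,3\}$. Two reflections make the pair $\{i,\ul{j}\}$ positive, namely those sending $\ul{j}$ to $j$ and to $k$. Only one makes the pair $\{\ul{i},\ul{j}\}$ positive.
\item For $u = bc$, the set $K_u$ is defined by $v(3) \in \{2,3\}$. Exactly two reflections carry $v$ into $K_u$.
\item For $u = ac$, one reflection carries $v$ into $K_c$, and at most one carries it into $K_a$. The second fails to exist when $v$ has three negative entries. The two coincide in exactly two situations: when $v(3) = \ul{3}$ is the only negative entry, and when there are exactly two negative entries, $\ul{3}$ and $v(3) \neq \ul{3}$.
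\item For $u = bcb$, the set $K_u$ is defined by $v(3) \in \{2,3\}$ or $v(2) = 3$. The relevant reflections are those sending $v(3)$ to $3$, $v(3)$ to $2$, and $v(2)$ to $3$. Only the last two can coincide. A reflection doing both moves both $2$ and $3$, and $v(3) \neq 3$, so they coincide exactly when $v(2) = \ul{2}$ and $v(3) = \ul{3}$.
\end{itemize}
Thus $\Sigma$ is obtained from the set $\Sigma^+$ in Table~\ref{defect table} by removing the listed exceptions.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|l|l|}
\hline
\rule[-2mm]{0mm}{6mm}$u$ & $\Sigma^+$ & Exceptions\\
\hline
\rule{0mm}{4mm}$a$ & all entries negative & none\\
$b$ & $v(2), v(3) \le 1$ & $\{v(2),v(3)\} = \{\ul{2},\ul{3}\}$\\
$c$ & empty & none\\
$ab$ & $v(2), v(3) < 0$ & none\\
$bc$ & empty & none\\
$ac$ & $v(3) < 0$ and $\ul{3}$ is an entry & $v(3) = \ul{3}$, exactly two negative entries\\
$bcb$ & $v(2) = \ul{2}$ and $v(3) = \ul{3}$ & none\\
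\hline
\end{tabular}
\smallskip
\caption{The defect of $-v$ in $B(w_0u)$ is positive exactly when $v$ lies in $\Sigma^+$ and is not an exception.}\label{defect table}
\end{table}

By (F4), each set $\Sigma^+$ is closed upward in the Bruhat order. Since $-x \ge -z \in \Sigma$, the element $v = -x$ lies in $\Sigma^+$. It is an exception, because $\delta_w(x) = 0$.

If $u = b$, let $v'$ be obtained from $v$ by interchanging its first two entries. If $u = ac$, let $v'$ be obtained from $v$ by changing the sign of its negative entry other than $\ul{3}$. In either case $v' \in \Sigma$, and $v'$ differs from $v$ by a reflection. By (F4), the arrow between them is $v' \to v$. Hence $x \to -v' \le w$ and $\delta_w(-v') > 0$. This contradicts the assumption that $(x,w)$ is clear.
\end{proof}

\begin{example}\label{sharp example}
Let $w = w_0b = \ul{2}\,\ul{1}\,\ul{3}$. The second row of Table~\ref{defect table} shows that $\delta_w(e) = 0$ and $\delta_w(b) > 0$. This illustrates the known fact that the defect of $x$ alone does not determine rational smoothness at $x$.
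\end{example}

\begin{prop}\label{small unique}
In a Weyl group of rank at most three, suppose that $(x,w)$ and $(x,w')$ are clear, and that $w$ and $w'$ agree at $x$. Then $w = w'$.
\end{prop}

\begin{proof}
Both $w$ and $w'$ have length $|E_w(x)|$, so it suffices to show that $w \le w'$. Agreement at $x$ implies the following.
\begin{itemize}
\item[$(*)$] If $z \le w$ is reached from $x$ by at most two arrows, then $z \le w'$.
\end{itemize}

Suppose first that the group is a product of groups of rank at most two. Replace one coordinate of $x$ by the corresponding coordinate of $w$. The result is reached from $x$ by at most two arrows, so it is below $w'$. This holds for every coordinate, and thus $w \le w'$.

Now let the group be $\mathfrak{S}_4$ or $\mathfrak{S}_3^B$, and suppose that $w \neq w'$. Choose $x$ as long as possible subject to the hypotheses. By Proposition~\ref{descent prop}, every descent of $w$ or of $w'$ is a descent of $x$ on the same side. In particular, $\ell(x) \ge 1$.

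Let $d = \ell(w) - \ell(x)$. By $(*)$, $d \ge 3$. Suppose that $d = 3$. Counting covering relations with (F2) shows that $[x,w]$ has equally many atoms and coatoms. Every coatom is covered by $w'$ because of $(*)$, so there are at most two by (F3). However, equation~\eqref{defect eq} says that three arrows lead from $x$ into $B(w)$. Hence $x \to w$, and $(*)$ gives $w \le w'$, a contradiction. Therefore
\begin{equation}\label{gap eq}
\ell(w) \ge \ell(x) + 4 \ge 5.
\end{equation}

In $\mathfrak{S}_4$, the distinct elements $w$ and $w'$ must then have length $5$. So $w$ has two right descents, and $\ell(x) \ge 2$. This contradicts equation~\eqref{gap eq}.

In $\mathfrak{S}_3^B$, the distinct elements $u = w_0w$ and $u' = w_0w'$ have a common length $k \le 4$, and $\ell(x) \le 5-k$. Every ascent of $x$ is a descent of both $u$ and $u'$ on the same side. Since $x \neq w_0$, the elements $u$ and $u'$ share a left descent and share a right descent.
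\begin{itemize}
\item If $k \le 2$, then no two distinct elements of length $k$ have this property. For $k = 2$, this is read from Table~\ref{descent table}.
\item If $k = 3$, then Table~\ref{descent table} shows that $\{u,u'\}$ is $\{bcb,bab\}$, $\{bcb,acb\}$, or $\{bcb,bac\}$. Each pair shares only one descent on each side, so $x$ has two descents on each side. Since $\ell(x) \le 2$, this forces $x = ac$. The shared descent is then $b$ on both sides, so $\{u,u'\} = \{bcb,bab\}$. The element $v = cbab = 1\ul{3}2$ differs from $-x = 1\ul{3}\,\ul{2}$ by a reflection. By the subword property, $v \ge bab$ and $v \not\ge bcb$. Thus $-v$ is below exactly one of $w$ and $w'$, contradicting $E_w(x) = E_{w'}(x)$.
\item If $k = 4$, then $x$ is a simple reflection. Let $H$ be the subgroup generated by the other two. Both of these are left and right descents of $u$ and of $u'$. Only the longest element of $H$ has this property within $H$, so one of the two elements, say $u$, lies outside $H$. Then $x \le u$, and $B(u)$ is stable under multiplication by $H$ on both sides, so $HxH \subseteq B(u)$. For $x = a$, $b$, and $c$, the set $HxH$ contains $cbabc$, $acbac$, and $abcba$, respectively. These have length $5$, contradicting $\ell(u) = 4$.
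\end{itemize}
Every case is impossible, so $w = w'$.
\end{proof}

\section{The lookup conjecture}\label{main section}

The results of the two previous sections combine to control the small patterns in an arbitrary finite Weyl group.

\begin{prop}\label{constant prop}
Suppose that $(x,w)$ is clear, and let $P$ be a parabolic subgroup of rank at most three. Then the $P$-pattern $I$ of $B(w)$ at $x$ has a unique top. Moreover,
\begin{equation*}
|E_w(px_0) \cap P| = |E_w(x) \cap P|
\end{equation*}
for all $p \in I$ with $p \ge \overline{x}$.
\end{prop}

\begin{proof}
By Corollary~\ref{inherit cor}, the tops form clear pairs with $\overline{x}$ and agree at $\overline{x}$. Proposition~\ref{small unique} shows that there is only one top $m$, and Proposition~\ref{small lookup} shows that $(\overline{x},m)$ is regular. By Proposition~\ref{one top prop},
\begin{equation*}
|E_w(px_0) \cap P| = |E_m(p)| = \ell_P(m)
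\end{equation*}
for each $p$ in the statement, including $p = \overline{x}$.
\end{proof}

The equivalence of the first two conditions below is the lookup conjecture.

\begin{thm}\label{main thm}
Let $W$ be a finite Weyl group, and let $x \le w$ in $W$. The following are equivalent.
\begin{enumerate}
\item The Schubert variety $X_w$ is rationally smooth at $x$.
\item $\delta_w(x) = 0$, and $\delta_w(tx) = 0$ for every reflection $t$ with $x < tx \le w$.
\item $\delta_w(x) = 0$, and every pattern of $B(w)$ at $x$ of rank two has a unique top.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (2) says that $(x,w)$ is clear. By the Carrell--Peterson criterion, condition (1) says that $(x,w)$ is regular. Thus (1) implies (2).

Assume (2), and suppose that $x \to y \to z \le w$. Write $y = tx$ and $z = t'y$. The reflections $t$ and $t'$ are distinct, so their roots span a plane, which defines a parabolic subgroup $P_0$ of rank two. Let $P \supseteq P_0$ be a parabolic subgroup of rank two or three. The elements $x$, $y$, and $z$ lie in one coset of $P$, and $\overline{x} \to \overline{y} \to \overline{z}$ by equation~\eqref{pattern arrow eq}. Proposition~\ref{constant prop} gives
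\begin{equation*}
|E_w(z) \cap P| = |E_w(x) \cap P|.
\end{equation*}
Hence $|E_w(z)| = |E_w(x)|$ by Proposition~\ref{partition prop}, and so $\delta_w(z) = 0$.

It has now been shown that if $(x,w)$ is clear and $x \to y \le w$, then $(y,w)$ is clear. Every element of $[x,w]$ is reached from $x$ by a sequence of arrows, so every such element has defect zero by induction. Thus (2) implies (1).

Proposition~\ref{constant prop} also shows that (2) implies (3). Finally, assume (3), and suppose that $x \to tx \le w$. Let $P$ be a parabolic subgroup of rank two containing $t$, and let $m$ be the unique top of the $P$-pattern at $x$. All defects vanish in $P$, so Proposition~\ref{one top prop} gives
\begin{equation*}
|E_w(tx) \cap P| = \ell_P(m) = |E_w(x) \cap P|.
\end{equation*}
Both $E_w(tx)$ and $E_w(x)$ contain $t$. Proposition~\ref{partition prop}, with $P_0 = \{e,t\}$, now gives $\delta_w(tx) = \delta_w(x) = 0$. Thus (3) implies (2).
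\end{proof}

By Example~\ref{sharp example}, the second clause cannot be dropped from either (2) or (3). Condition (2) refers only to elements of the forms $tx$ and $t'tx$, which has the following consequence.

\begin{cor}
For $x \le w$, rational smoothness of $X_w$ at $x$ can be decided with at most $|R|^2 + |R|$ comparisons in the Bruhat order. In types $B_n$, $C_n$, and $D_n$, this is $O(n^4)$ comparisons.
\end{cor}

When $x = e$, the $P$-pattern of $B(w)$ is $B(w) \cap P$, and all of its maximal elements are tops. Theorem~\ref{main thm} then becomes a statement about the shape of a principal order ideal.

\begin{cor}
Let $w$ be an element of a finite Weyl group. The ideal $B(w)$ is rank symmetric if and only if it contains exactly $\ell(w)$ reflections and, for every parabolic subgroup $P$ of rank two, $B(w) \cap P$ is a principal order ideal in the Bruhat order of $P$.
\end{cor}

The lookup conjecture has also been considered for Kac--Moody groups, as in \cite{boegraham2} and \cite{grahamli}. That extension is not settled here. Its patterns of rank three can lie in infinite groups, to which Propositions~\ref{small lookup} and~\ref{small unique} do not apply.

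\end{document}
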